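\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\PV}{\mathbb{P}}
\newcommand{\EV}{\mathbb{E}}

\title{The dimension needed to pack the Boolean lattice with copies of a poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
For a finite poset $P$, let $n_0(P)$ be the dimension from which on all but fewer than $|P|$ elements of $2^{[n]}-\{\emptyset,[n]\}$ can be covered by disjoint induced copies of $P$. Tomon proved a doubly exponential bound on $n_0(P)$ and conjectured that $n_0(P)=O(|P|^2)$. We prove this conjecture. More generally, we compare $n_0(P)$ with a parameter $\sigma(P)$, which measures how concentrated the set sizes can be in a single copy of $P$. We show that $n_0(P)=\Theta(\sigma)$ if $|P|$ is polynomial in $\sigma$ or the height of $P$ is at most $\sqrt{\sigma}/\log\sigma$, and that $\sigma/3\le n_0(P)=O(\sigma\log^2\sigma)$ for every poset.
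\end{abstract}

\section{Introduction}

By a \emph{copy} of a poset $P$ we mean an induced subposet isomorphic to $P$, and by a \emph{$P$-packing} a collection of pairwise disjoint copies. We study packings of the Boolean lattice $(2^{[n]},\subset)$ and of its truncation $T(n)=2^{[n]}-\{\emptyset,[n]\}$. Call a $P$-packing of $T(n)$ an \emph{almost partition} if it is nonempty and misses fewer than $|P|$ elements. Let $n_0(P)$ be the least integer such that an almost partition exists for all $n\ge n_0(P)$.

Lonc \cite{L} conjectured in 1991 that $T(n)$ can be partitioned into copies of $P$ whenever $n$ is large and $|P|$ divides $2^n-2$. Tomon \cite{T3} confirmed this by showing that $n_0(P)\le 2^{2^{O(|P|\log|P|)}}$, and he conjectured that a quadratic bound holds. Our first result proves his conjecture.

\begin{theorem}\label{thm:quad}
There is an absolute constant $C$ such that $n_0(P)\le C|P|^2$ for every poset $P$.
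\end{theorem}

Chains show that this is sharp up to the value of $C$. For an individual poset, however, $n_0(P)$ can be far smaller, and one would like to know its order of magnitude. Most sets in $2^{[n]}$ have size $n/2+O(\sqrt n)$, so the sizes must be similarly concentrated in a typical member of an almost partition. For an integer $s\ge2$, say that $P$ is \emph{$s$-concentrated} if there are an isomorphism $\phi$ from $P$ onto a subposet of $2^{[s]}$ and a real number $r_0$ such that
\begin{equation}\label{eq:conc}
\frac1{|P|}\sum_{x\in P}\exp\left(\frac{(|\phi(x)|-r_0)^2}{s}\right)\le2 .
\end{equation}
This property is preserved when $s$ increases. Let $\sigma(P)$ be the least such $s$. If $P$ has a copy within $\ell$ consecutive levels of $2^{[m]}$, then $\sigma(P)\le\max\{2,m,\ell^2\}$. Our main result says that concentration is essentially the only obstruction.

\begin{theorem}\label{thm:main}
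There is an absolute constant $C$ such that every poset $P$ of height $h$ with $\sigma(P)=\sigma$ satisfies
$$\frac{\sigma}{3}\le n_0(P)\le C\left(\sigma+\min\{\sigma,h^2\}\log^2\Big(2+\frac{\log|P|}{\log\sigma}\Big)\right).$$
\end{theorem}

Since $|P|\le2^\sigma$, we always have $n_0(P)=O(\sigma\log^2\sigma)$. Moreover, $n_0(P)=\Theta(\sigma)$ if $|P|\le\sigma^{O(1)}$, and also if $h=O(\sqrt\sigma/\log\sigma)$. For example, $n_0(P)=\Theta(\log|P|)$ for antichains. For the grid $P=[k]^t$ with $t$ fixed we get $n_0(P)=\Theta(k^2)$. Indeed, the grid has a copy in $2^{[tk]}$, and it splits into chains of size $k$, so the set sizes in any copy have variance $\Omega(k^2)$.

In Section \ref{sect:dense} we construct a packing that misses a small proportion of the lattice. In Section \ref{sect:abs} we turn it into an almost partition and deduce both theorems. Section \ref{sect:remarks} contains remarks and an open problem.

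\subsection{Related work}

Partitions of $2^{[n]}$ into chains of equal size (with one exceptional chain) were found by Lonc \cite{L}, and Tomon \cite{T1} showed that quadratic dimension suffices for them. Suppose that $P$ has a least and a greatest element. If $|P|$ is a power of $2$, then Gruslys, Leader and Tomon \cite{GLT} proved that $2^{[n]}$ can be partitioned into copies of $P$ for large $n$, and in \cite{T3} this is shown for $n\ge C|P|^8$. Other sizes were treated in \cite{T2}. The parameter $\sigma$ is a relative of the cube-height and cube-width of Bastide, Groenland, Ivan and Johnston \cite{BGIJ}.

We take three ideas from \cite{T3}: special elements, filling holes by moving extremal elements of copies and then packing the vacated points, and packing a product one factor at a time. Letting each element of $P$ choose its image from a small cube is familiar from poset Ramsey theory, see \cite{AW}. The resulting matching problem resembles cuckoo hashing \cite{DR,FM}, and our mixture of cube sizes is inspired by the irregular degree sequences of erasure codes \cite{LMSS}. Claim \ref{ranks} is a variant of the fact that Gaussian convolutions on the line are Lipschitz images of the Gaussian measure, proved for compactly supported measures by Zimmermann \cite{Z}.

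\subsection{Preliminaries and notation}\label{sect:prelim}

The symbol $\subset$ allows equality, $\log$ has base $2$, and the height of a poset is the size of its longest chain. We use Hall's theorem, the max-flow min-cut theorem with integrality, and the inequalities of Chernoff, Hoeffding and Bernstein. We also need the following facts.
\begin{itemize}
\item[(F1)] (Local lemma, see \cite{MR}.) Suppose that each of finitely many events has probability at most $1/8$, and is mutually independent of all the others apart from some whose probabilities sum to at most $1/4$. Then with positive probability none of them occurs.
\item[(F2)] (Kleitman \cite{K}.) If $U$ is an upset and $D$ is a downset in $2^{[n]}$, then $|U||D|\ge2^n|U\cap D|$.
\item[(F3)] (See \cite{BH}.) In a graph on $X$ with second smallest Laplacian eigenvalue $\mu$, at least $\frac\mu2\min\{|S|,|X-S|\}$ edges leave any $S\subset X$. For the hypercube, $\mu=2$. For the Johnson graph on the $k$-subsets of $[N]$, in which two sets are adjacent if they share $k-1$ elements, $\mu=N$.
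\end{itemize}

From now on, $P$ is an $s$-concentrated poset of size $p$ and height $h$. We fix $\phi$ and $r_0$ as in \eqref{eq:conc}, and write $r(x)=|\phi(x)|$. Note that $p\le2^s$ and $|r(x)-r_0|\le\sqrt{s\ln(2p)}$. Put
$$\kappa=2+\frac{\log p}{\log s},\qquad q=ps^2=s^\kappa,\qquad g_0=\lceil2\log\kappa\rceil,\qquad\tau=\min\{s,h^2\},\qquad v=s+\tau g_0^2 .$$
We use three large absolute constants $C_1$, $C_2$ and $s_0$, chosen in this order, and we assume $s\ge s_0$ until the proof of the theorems. Let $d$ be the power of $2$ with $C_1v\le d<2C_1v$. Then $\log q\le2s$ and $C_1s\le d\le s^2\le q$. Constants implicit in $O(\cdot)$ and $\Omega(\cdot)$ in Section \ref{sect:dense} do not depend on $C_1$.

\section{Dense packings}\label{sect:dense}

This section is devoted to the following lemma.

\begin{lemma}\label{dense}
There is a $P$-packing of $2^{[d]}$ that misses at most $2^d/q$ elements.
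\end{lemma}

The proof has two steps. First, we choose about $2^d/p$ random \emph{skeletons}. A skeleton assigns a small family, called a box, to each element of $P$, so that any choice of one set from each box is a copy of $P$. Second, we match almost all boxes to distinct sets.

The matching is easy to find if the boxes have dimension of order $\log d$. But the boxes of comparable elements lie above one another, so this would stretch $P$ by a logarithmic factor. We therefore make most boxes small and use larger ones with geometrically decreasing frequency. The boxes are matched in increasing order of size, each class using the room left by the earlier ones.

\subsection{Matching random boxes}

Let $X$ be the family of $k$-subsets of an $N$-element set, where $N\ge\sqrt s$ and $0.49N\le k\le0.51N$. We call the members of $X$ \emph{points}. Let $1\le g\le N/4$ and $K=2^g$. Given a $(k-g)$-set and $g$ disjoint pairs outside it, the $K$ points obtained by adding one element from each pair form a \emph{$g$-box}.

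In a \emph{random collection of density $\lambda\le1$}, the multiplicities of the $g$-boxes are independent Poisson variables with equal means that sum to $\lambda|X|$. The expected number of boxes through a point is $\lambda K$. For two points $y,y'$ with $|y-y'|=i\ge1$, the expected number of boxes through both is
$$\lambda K\binom gi\Big/\left(\binom ki\binom{N-k}i\right).$$
This is at most $3K/N$, and it is at least $\lambda K/N^2$ if $i=1$.

A \emph{fractional matching} gives weights $w(B,y)\ge0$ to the points $y$ of each box $B$ in the collection, such that $\sum_yw(B,y)\le1$. The \emph{load} of $y$ is $w(y)=\sum_Bw(B,y)$. The \emph{defect} is the number of boxes minus the total weight.

In the next two claims we are given a random collection of density $\lambda$, and \emph{capacities} $c(y)$, $y\in X$. The capacities are independent and identically distributed with mean $\alpha$, and they are independent of the collection.

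\begin{claim}\label{small}
Suppose that $0<\eta\le1/2$, $c(y)\in[\eta,1]$, $\alpha\ge\lambda+2\eta$, $\log q\le s^{0.02}$ and
$$\max\{\eta^{-10},(100\kappa)^2\}\le K\le s^{0.02}.$$
Then one can choose a fractional matching, as a function of the boxes and the capacities, such that $w(y)\le c(y)-\eta/2$ and $\EV w(y)\le\lambda$ for all $y$, and the expected defect is at most $q^{-3}|X|$.
\end{claim}

\begin{proof}
Let $\theta=\lambda+\eta/2$. A point is \emph{light} if it lies in at most $\theta K$ boxes. A box is \emph{good} if the sum of $c(y)-\eta$ over its light points is at least $\theta K$, and \emph{bad} otherwise. Each good box distributes weight $1$ over its light points in proportion to $c(y)-\eta$. This puts load at most $c(y)-\eta$ on $y$.

Now remove bad boxes one at a time. If a remaining bad box has $K-1$ points that each lie in at most $\sqrt K$ remaining bad boxes, let it give weight $1/(K-1)$ to these points, and remove it. This adds at most $\sqrt K/(K-1)\le\eta/2$ to each load. The bad boxes that are never removed form the \emph{core}, and the defect is the size of the core. Every core box has at least two points that lie in more than $\sqrt K$ core boxes.

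A \emph{path} is a sequence of boxes $B_1,\dots,B_j$ such that each $B_{i+1}$ meets $B_1\cup\dots\cup B_i$ in exactly one point, which lies in $B_i$ and in no earlier box. Let $U$ be the union of the path. The path is \emph{crowded} if at least $\sqrt K-1$ further boxes of the collection have two or more points in $U$. Let $J=\lceil4\log q/\log K\rceil$, so that $q^4\le K^J\le q^5$ and $J\le s^{0.02}$.

Starting from any core box, extend a path inside the core until it has length $J$ or cannot be extended. In the latter case it is crowded. Indeed, its last box has a point outside the earlier boxes that lies in more than $\sqrt K$ core boxes, and each of these has a second point in $U$. So the defect is at most the number of crowded paths of length at most $J$, plus the number of uncrowded paths of $J$ bad boxes.

The expected number of paths of length at most $J$ is at most $K^{2J}|X|$. As the multiplicities are Poisson, we may compute the expected number of paths with a given property by fixing a path and taking the further boxes to be a fresh random collection. The number of further boxes with two or more points in $U$ is then Poisson with mean at most $(JK)^2\cdot3K/N\le s^{-1/4}$. Hence the path is crowded with probability at most $s^{-(\sqrt K-1)/4}\le q^{-20}$, and crowded paths contribute at most $q^{-10}|X|$.

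For $y\in U$, let $D_y$ count the further boxes whose intersection with $U$ is $\{y\}$. These are independent Poisson variables of mean at most $\lambda K$. Put $\xi_y=c(y)-\eta$ if $D_y\le(\lambda+\eta/4)K$, and $\xi_y=0$ otherwise. The variables $\xi_y\in[0,1]$ are independent, and by Chebyshev's inequality
$$\EV\xi_y\ge\lambda+\eta-\frac{16}{\eta^2K}\ge\lambda+\frac{7\eta}8 .$$
If the path is uncrowded, then $y$ lies in at most $D_y+\sqrt K+1\le D_y+\eta K/4$ boxes, so $\xi_y>0$ implies that $y$ is light. Choose $K-1$ points of each $B_i$ that are in no earlier box. If $B_i$ is bad, the sum of $\xi_y$ over these points is less than $\theta K$, which is at least $\eta K/4$ below its mean. By Hoeffding's inequality this has probability at most $e^{-\eta^2K/8}\le K^{-3}$, independently for different $i$. So uncrowded paths of $J$ bad boxes contribute at most $K^{-J}|X|\le q^{-4}|X|$. This proves the bound on the defect.

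Finally, average this rule over its conjugates by all permutations of the ground set. The bounds on the loads and on the expected defect are preserved. All points now have the same expected load, which is therefore at most $\lambda$.
\end{proof}

For large boxes, no spare capacity is needed.

\begin{claim}\label{large}
Suppose that $K\ge N^{20}$, $c(y)\in[1/N,1]$ and $\alpha\ge\lambda$. Then one can choose a fractional matching with $w(y)\le c(y)$ for all $y$, and with expected defect at most $2\sqrt{|X|}$.
\end{claim}

\begin{proof}
For $S\subset X$, let $e(S)$ be the number of boxes of the collection contained in $S$, and let $c(S)=\sum_{y\in S}c(y)$. By the max-flow min-cut theorem, the least possible defect is $\max_S(e(S)-c(S))$. Adding boxes cannot decrease this, so we may assume that $\lambda=\alpha$.

Let $\gamma=N^{-6}$. By Chernoff's inequality and the union bound, the following hold with probability at least $1-e^{-N^2}$: every point is in $(1\pm\gamma)\alpha K$ boxes; every $g$-box $B$ has $c(B)=(1\pm\gamma)\alpha K$; and every edge of the Johnson graph is in at least $\alpha K/(2N^2)$ boxes. By the Cauchy--Schwarz inequality, the complementary event contributes at most $1$ to the expected defect.

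Assume these properties. The weights $c(y)/c(B)$ put a load $\ell(y)$ on $y$ with $|\ell(y)-c(y)|\le3\gamma$, and $\ell(X)=e(X)$. Let $S\subset X$ and $M=\min\{|S|,|X-S|\}$. Then
$$\ell(S)-c(S)\le3\gamma M+|e(X)-c(X)| .$$
The Johnson graph has degree at most $N^2/4$, so by (F3) at least $2M/N$ points of $S$ have a neighbour outside $S$. Each of them receives load at least $1/(3N^3)$ from boxes not contained in $S$. Thus $e(S)\le\ell(S)-2M/(3N^4)$, and so $e(S)-c(S)\le|e(X)-c(X)|$. The variable $e(X)-c(X)$ has mean $0$ and variance at most $2|X|$, which proves the claim.
\end{proof}

\subsection{Choosing the sizes}

The skeletons have to use each level of $2^{[d]}$ in proportion to its size. The next claim achieves this by stretching a concentrated distribution.

\begin{claim}\label{ranks}
Let $V=O(v)$, and let $R$ be a random variable with $\PV(|R|>t\sqrt V)\le6e^{-100t^2}$ for $0\le t\le10\sqrt{\ln q}$. Let $G$ be an independent centred Gaussian of variance $V$. Then there are a nondecreasing map $\Phi:\mathbb R\to\{0,\dots,d\}$ and an interval $I$ such that

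(1) $\Phi(R+G)$ has distribution $\mathrm{Bin}(d,1/2)$, and $\PV(R+G\notin I)\le2q^{-4}$;

(2) if $u\le u'$ are in $I$, then $|\Phi(u)-d/2|\le d/200$ and $\Phi(u')-\Phi(u)\ge\lfloor u'-u\rfloor$.
\end{claim}

\begin{proof}
Let $\Psi$ and $\psi$ be the distribution function and the density of $R+G$, and let $\mu(u)=\min\{\Psi(u),1-\Psi(u)\}$. Let $W\sim\mathrm{Bin}(d,1/2)$ and $\beta_k=\PV(W=k)$. Define
$$I=\{u:\mu(u)\ge q^{-4}\},\qquad\Phi(u)=\min\{k:\PV(W\le k)\ge\Psi(u)\}.$$
Then (1) holds. We first show that
\begin{equation}\label{eq:psi}
\psi(u)=\Omega\Big(\mu(u)\sqrt{\ln(1/\mu(u))/V}\Big)\qquad\text{for }u\in I.
\end{equation}
For this, rescale so that $V=1$, and let $\psi_0$ be the density of $G$. The tail bound gives $|u|\le10\sqrt{\ln q}$ on $I$. Since $\PV(|R|\le1)\ge1/2$, we have $\psi(u)\ge\psi_0(|u|+1)/2$ and $\ln(1/\mu(u))=O(1+u^2)$. This settles the case $|u|\le1$. For $u\ge1$, the inequality $\PV(G>t)\le\psi_0(t)/t$, valid for $t>0$, gives
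$$\mu(u)\le\PV(R>u/2)+\frac2u\,\EV\psi_0(u-R)\le6e^{-25u^2}+\frac{2\psi(u)}u\le\frac{3\psi(u)}u .$$
The case $u\le-1$ is symmetric, and \eqref{eq:psi} follows.

Now let $u\in I$, $k=\Phi(u)$ and $\delta=|k-d/2|$. We have
$$\min\{\PV(W<k),\PV(W>k)\}\le\mu(u)\le e^{-2\delta^2/d}.$$
In particular, $\delta\le\sqrt{2d\ln q}\le d/200$. Moving from $k$ away from $d/2$, each of the next $\lfloor d/(10(\delta+\sqrt d))\rfloor$ steps multiplies the binomial probability by at least $1-4(\delta+\sqrt d)/d$. So all these probabilities are at least $\beta_k/2$, and
$$\beta_k=O\big(\mu(u)(\delta+\sqrt d)/d\big)=O\Big(\mu(u)\sqrt{\ln(1/\mu(u))/d}\Big).$$
As $d\ge C_1v$, comparison with \eqref{eq:psi} gives $\psi(u)>\beta_{\Phi(u)}$ on $I$. The integral of $\psi$ over $\Phi^{-1}(k)$ is $\beta_k$, so $\Phi$ is not constant on any unit subinterval of $I$. This proves (2).
\end{proof}

Let $L=1$ if $2^{g_0}>s^{0.01}$, and $L=\lceil\log\log s\rceil$ otherwise. This will be the number of box sizes. If $L>1$, then $\log q=\kappa\log s\le s^{0.02}$. Partition $[d]$ into \emph{blocks} $Z_0,\dots,Z_L$, where $|Z_t|=d/2^{t+1}$ for $t<L$ and $|Z_L|=d/2^L$. In both cases,
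\begin{equation}\label{eq:blocks}
|Z_t|\ge\max\{\sqrt s,10^6\log q\}\qquad\text{for all }t.
\end{equation}
The \emph{profile} of $y\subset[d]$ is the vector $(|y\cap Z_0|,\dots,|y\cap Z_L|)$.

\begin{claim}\label{profiles}
There are random vectors $(\pi_0(k),\dots,\pi_L(k))$, $0\le k\le d$, on one probability space, such that the $k$-th is distributed as the profile of a uniformly random $k$-set, and the following holds with probability at least $1-q^{-4}$. For all $t$, and all $k\le k'$ within $d/200$ of $d/2$,

(1) $0.49|Z_t|\le\pi_t(k)\le0.51|Z_t|$;

(2) $\pi_t(k')-\pi_t(k)\ge\lfloor(k'-k)/4^{t+1}\rfloor$.
\end{claim}

\begin{proof}
First consider a set split into two halves of large size $N$. Let $F_k$ and $f_k$ be the distribution function and the mass function of the number of elements of a random $k$-subset in the first half. Put $J_k=\min\{j:F_k(j)\ge U\}$, with a single uniform $U\in(0,1)$. Since $F_k(j-1)\le F_{k+1}(j)\le F_k(j)$, we have $J_{k+1}-J_k\in\{0,1\}$. If $j$ and $k-j$ lie in $[0.49N,0.51N]$, then
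$$F_{k+4}(j)-F_k(j-1)=f_k(j)-\sum_{i=0}^3f_{k+i}(j)\frac{N-j}{2N-k-i}<0,$$
because each fraction is at least $0.48$ and $f_{k+i}(j)\ge0.9^if_k(j)$. So $J_k=j$ implies $J_{k+4}>j$. The same holds for the count $k-J_k$ in the second half, which almost surely comes from the same construction with $1-U$.

For each $t<L$, use an independent copy of this construction to split the count in $Z_t\cup\dots\cup Z_L$ between its halves $Z_t$ and $Z_{t+1}\cup\dots\cup Z_L$. This gives the required distributions. By Hoeffding's inequality for sampling without replacement and \eqref{eq:blocks}, statement (1) fails with probability at most $2(L+1)(d+1)e^{-|Z_L|/20000}\le q^{-4}$. If (1) holds, then in every split an increase by $i$ in the whole causes an increase by at least $\lfloor i/4\rfloor$ in each half. This gives (2).
\end{proof}

\subsection{Random skeletons}

\begin{proof}[Proof of Lemma \ref{dense}]
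If $s\le h^2$, let $j(x)=r(x)$. Otherwise, let $j(x)$ be the size of the longest chain of $P$ with top $x$. In both cases $j$ is strictly increasing, and its values lie in an interval $\Lambda$ of at most $\tau+1$ integers. For a suitable $j_0$ and a uniformly random $x\in P$, we have $\PV(|j(x)-j_0|>u)\le2e^{-u^2/\tau}$ for all $u\ge0$. By \eqref{eq:conc}, also $\PV(|r(x)-r_0|>u)\le2e^{-u^2/s}$.

\medskip
\noindent\textbf{Step 1: classes and sizes.} Choose independent $t_i\in[L]$, $i\in\Lambda$, with $\PV(t_i\ge t)=2^{-7(t-1)}$ for $t\in[L]$. The \emph{class} of $x$ is $t_{j(x)}$. Put
$$g_t=g_0+100t\quad(1\le t<L),\qquad g_L=\lceil40\log s\rceil,\qquad\omega_i=4^{t_i+1}g_{t_i}.$$
By the choice of $L$, we have $g_t=O(2^tg_0)$ for all $t\in[L]$. Hence $\EV\omega_i^2=O(g_0^2)$. With $\bar\omega=\EV\omega_i$, define
$$R(x)=4(r(x)-r_0)+2\bar\omega(j(x)-j_0)+\sum_{i<j(x)}(\omega_i-\bar\omega)-\sum_{i>j(x)}(\omega_i-\bar\omega).$$
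This definition has two useful features. For fixed $x$, the variable $R(x)$ is independent of the class of $x$. Also, if $x<x'$, then
\begin{equation}\label{eq:gap}
R(x')-R(x)\ge4(r(x')-r(x))+\omega_{j(x)}+\omega_{j(x')}.
\end{equation}

If $L=1$, the two sums in $R(x)$ vanish. Otherwise, their terms are $O(\log^4s)$ and have total variance $O(v)$. So for uniformly random $x$, Bernstein's inequality and the two tail bounds above give $\PV(|R(x)|>u)\le6e^{-\Omega(u^2/v)}$. This holds for all $u\ge0$ if $L=1$, and for $0\le u\le v/\log^4s$ if $L>1$, in which case $\log q\le s^{0.02}$. Therefore Claim \ref{ranks} applies to $R=R(x)$ with some $V=O(v)$.

Take one Gaussian $G$ as in that claim and, independently, the vectors of Claim \ref{profiles}. For all $x\in P$, put $k_t(x)=\pi_t(\Phi(R(x)+G))$. For uniformly random $x$, the vector $(k_0(x),\dots,k_L(x))$ is distributed as the profile of a uniformly random subset of $[d]$, and it is independent of the class of $x$.

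Call the outcome \emph{valid} if $R(x)+G\in I$ for every $x\in P$, and (1) and (2) of Claim \ref{profiles} hold. It is invalid with probability at most $(2p+1)q^{-4}\le q^{-3}$.

\medskip
\noindent\textbf{Step 2: boxes.} Given a valid outcome, order each block uniformly at random, and identify $[s]$ with the first $s$ elements of $Z_0$. For $x\in P$, let $B(x)$ be the family of sets with the following traces on the blocks.
\begin{itemize}
\item On $Z_0$, take $\phi(x)$ together with the first $k_0(x)-r(x)$ elements of $Z_0-[s]$. Call this set the \emph{label} of $x$.
\item On $Z_t$, where $t$ is the class of $x$, take any point of the $g_t$-box given by the first $k_t(x)-g_t$ elements and the next $g_t$ consecutive pairs.
\item On every other $Z_t$, take the first $k_t(x)$ elements.
\end{itemize}
The boxes $B(x)$, $x\in P$, form the skeleton.

Let $x<x'$. By \eqref{eq:gap} and Claims \ref{ranks} and \ref{profiles}, we have $k_0(x')-k_0(x)\ge r(x')-r(x)$. Likewise, for $t\ge1$, the difference $k_t(x')-k_t(x)$ is at least $g_t$ times the number of elements of class $t$ among $x$ and $x'$. So every set in $B(x)$ is contained in every set in $B(x')$. If instead $x\not\le x'$, then the label of $x$ is not contained in the label of $x'$. Thus any choice of one set from each $B(x)$ is a copy of $P$.

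\medskip
\noindent\textbf{Step 3: matching.} Repeat the experiment independently a Poisson number of times, with mean $2^d/p$, and keep the skeletons of the valid outcomes. A \emph{cell} consists of all sets with a given trace on $Z_0$ and a given profile satisfying Claim \ref{profiles}(1). We view it as a product $X_1\times\dots\times X_L$, where $X_t$ is a level of $2^{Z_t}$. A \emph{$t$-line} is obtained by fixing all coordinates except the $t$-th. Every box of class $t$ lies in a $t$-line of a cell.

Fix a cell. The labels in a skeleton are distinct, so each skeleton has at most one box in the cell. Hence the multiplicities of the boxes in the cell are independent Poisson variables. By symmetry, the boxes of class $t$ form on each $t$-line a random collection of one and the same density $\lambda_t$. By Step 1, the expected number of class $t$ boxes with a given profile is at most $\PV(t_i=t)$ times the number of sets with that profile. So $\lambda_t\le\PV(t_i=t)$.

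Let $\eta_t=2^{-8t}$. Starting with $c_1\equiv1$, we define capacities $c_t$ on the cell such that
$$\eta_t\le c_t(y)\le1\qquad\text{and}\qquad\EV c_t(y)\ge2^{-7(t-1)}.$$
Moreover, the values of $c_t$ on a slice $X_1\times\dots\times X_{t-1}\times\{(y_t,\dots,y_L)\}$ will be determined by the boxes of class less than $t$ in that slice, by the same rule for all slices. The points of a $t$-line lie in different slices. So on each $t$-line the values of $c_t$ are independent, identically distributed, and independent of the boxes of class $t$.

Let $t<L$. Then $\EV c_t(y)-\lambda_t\ge2^{-7t}\ge2\eta_t$, and
$$\kappa^22^{100t}\le2^{g_t}\le s^{0.01}(\log s)^{100}\le s^{0.02}.$$
So we can apply Claim \ref{small} with $\eta=\eta_t$ on every $t$-line. Subtracting the loads from $c_t$ gives $c_{t+1}$ with all the required properties. Finally, apply Claim \ref{large} on every $L$-line. This is possible as $2^{g_L}\ge d^{20}$ and $\eta_L\ge1/|Z_L|$. By \eqref{eq:blocks}, we have $2\sqrt{|X_L|}\le q^{-3}|X_L|$.

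Summing over the classes and cells, we get a fractional matching with loads at most $1$ and expected defect at most $Lq^{-3}2^d$. By integrality, we can match boxes to distinct sets in them so that the number of unmatched boxes is at most the defect. Discard every skeleton that has an unmatched box. The others give a $P$-packing, and the expected number of sets it covers is at least $(1-q^{-3}-pLq^{-3})2^d\ge(1-1/q)2^d$.
\end{proof}

\section{Almost partitions}\label{sect:abs}

In this section we prove the next lemma, and then deduce our theorems from it.

\begin{lemma}\label{exact}
If $C_2d\le n\le s^2$, then $T(n)$ has an almost partition into copies of $P$.
\end{lemma}

\subsection{Overview of the proof}

Write $n=n_1+m$, where $n_1,m\ge n/3$ and $4$ divides $m$. We view $2^{[n]}$ as $A\times Y$, where $A=2^{[n_1]}$ and $Y=2^{[m]}$, and we call $A\times\{y\}$ the \emph{row} $y$.

If two posets have packings that miss $H_1$ and $H_2$, then their product has a packing that misses only $H_1\times H_2$: pack along the first factor, and then pack the rest along the second. So by Lemma \ref{dense}, $A$ has a packing that misses at most $q^{-\lfloor n_1/d\rfloor}|A|$ elements. Remove the members containing $\emptyset$ or $[n_1]$. We obtain a $P$-packing $\mathcal P$ of $A$ whose uncovered family $H$ satisfies
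$$\emptyset,[n_1]\in H\qquad\text{and}\qquad|H|\le q^{-2000}|A|.$$

We use $\mathcal P$ in most rows. The other rows are covered by copies $\{a\}\times Q$, where $Q$ belongs to a sparse packing of $Y$. Some of these copies are grouped around \emph{hubs} and have a movable extremal element. Each uncovered point is sent to a hub. There, a sequence of moves carries it to a position where it can be covered by a new copy of $P$.

Let $b=2\lceil\sqrt{m\log q}\rceil$, and call $y\in Y$ \emph{central} if $\big||y|-m/2\big|\le b$. As $C_2$ is large, $1000\log q\le b\le m/100$. By Hoeffding's inequality, at most $q^{-10}2^m$ sets are not central. The entropy bound $\binom mk\ge2^{m-4(k-m/2)^2/m}/(m+1)$ gives
\begin{equation}\label{eq:levels}
\binom mk\ge q^{-2}2^m\ \text{ if }\Big|k-\frac m2\Big|\le\frac b{10},\qquad\binom mk\ge q^{-300}2^m\ \text{ if }\Big|k-\frac m2\Big|\le4b.
\end{equation}

\subsection{Special elements}

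We use the following notion from \cite{T3}. Let $Q$ be a copy of $P$ in a Boolean lattice, and let $z$ be minimal in $Q$. An element $f\in z$ is \emph{special} for $z$ if every member of $Q$ that contains $f$ is a superset of $z$. In this case, replacing $z$ by any $y$ with $f\in y\subset z$ changes no comparabilities, so it gives another copy of $P$. Dually, $f'\notin w$ is special for a maximal member $w$ if every member that avoids $f'$ is a subset of $w$. Then $w$ can be replaced by any superset that avoids $f'$.

\begin{claim}\label{anchor}
Let $f\in z\subset[m]$, where $m/4\le|z|\le3m/4$. There is a copy of $P$ in $Y$ in which $z$ is minimal and $f$ is special for $z$, such that every member $y$ satisfies $|y\triangle z|\le2s+2$, and $|y|-|z|$ is even and at most $b/10$ in absolute value. The dual statement holds for maximal members.
\end{claim}

\begin{proof}
Fix a minimal $x_0\in P$. Add a new element $0$ to $\phi(x)$ for all $x\ge x_0$, and then duplicate each of the $s+1$ elements of the ground set. Inject the resulting $2s+2$ elements into $[m]$, so that those belonging to the image of $x_0$ go into $z$, the others go outside $z$, and one duplicate of $0$ goes to $f$. Add the unused elements of $z$ to all members. The sizes differ from $|z|$ by even numbers of absolute value at most $4\sqrt{s\ln(2p)}+2\le b/10$.
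\end{proof}

\subsection{Constructing the hubs}

A \emph{hub} is a triple $(u,f,f')$, where $u\in Y$, $|u|\in\{m/2-2b,m/2+2b\}$, $f\in u$ and $f'\in[m]-u$. A set $y$ is \emph{below} the hub if $f\in y\subset u$, and \emph{above} it if $u\subset y$ and $f'\notin y$. A \emph{link} is a pair of central sets $y\subset y'$ with $|y'-y|\le2$, where $y=y'$ is allowed. Every set belongs to at most $m^2\le q^2/2$ links. A link is below or above a hub if both of its sets are.

\begin{claim}\label{hubs}
There are a collection $\mathcal H$ of hubs and a $P$-packing $\mathcal Q$ of $T(m)$ with the following properties.

(1) Every link is assigned to a hub of $\mathcal H$ that it is below, and to one that it is above. At most $q^{613}$ links are assigned to each hub.

(2) $\mathcal Q$ covers every non-central set of $T(m)$, and no central set of odd size.

(3) Each $(u,f,f')\in\mathcal H$ owns $2n_1+3$ members of $\mathcal Q$ with a minimal set $z$ above the hub for which $f$ is special. It owns $2n_1+3$ further members with a maximal set $w$ below the hub for which $f'$ is special. No member has two owners.

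(4) $\mathcal Q$ has $2n_1$ \emph{spare} members, which have no owner and consist of central sets.
\end{claim}

\begin{proof}
Put each hub into $\mathcal H$ independently with probability $\rho=q^{-310}$. A link $e$ is below $N_e\ge2^b\ge q^{1000}$ hubs. By Chernoff's inequality, with probability at least $0.9$ every link $e$ is below at least $\rho N_e/2$ hubs of $\mathcal H$. Let $e$ spread weight $1$ evenly over these. The sum of $1/N_e$ over the links below a hub is the same for all hubs with $|u|=m/2+2b$. So it equals the number of links divided by the number of such hubs, which is at most $q^{302}$ by \eqref{eq:levels}. Each hub thus receives weight at most $2q^{612}$. Integrality and the dual argument give (1).

To construct $\mathcal Q$, we make \emph{requests}. A request is a random family of at most $p$ sets, and given $\mathcal H$ the requests are independent. The \emph{demand} of $y\in Y$ is the expected number of requests containing $y$, given $\mathcal H$.

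For each of the two sizes of $u$, fix a reference hub $(u,f,f')$. By Claim \ref{anchor}, fix for it one copy of each kind described in (3), with $|z|=|u|+b$ and $|w|=|u|-b$. Every hub in $\mathcal H$ makes $2n_1+3$ requests of each kind. Such a request is the image of the fixed copy under a uniformly random permutation of $[m]$ that takes the reference hub to the given hub.

A member of the first fixed copy has between $b/2$ and $m/10$ elements outside $u\cup\{f'\}$, so it has at least $2^{b/2}\ge q^{500}$ equally likely images. The second copy is similar. The requests of one hub have total size at most $q^3$, so they contribute at most $q^{-497}$ to any demand. Averaged over $\mathcal H$, the demand of $y$ from hub requests depends only on $|y|$. There are at most $q^22^m$ hubs, so by \eqref{eq:levels} this average is at most $\rho q^2q^3q^{300}=q^{-5}$. By Chernoff's inequality, we can fix $\mathcal H$ such that (1) holds and all these demands are at most $6q^{-5}$.

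Next, let $y\in T(m)$ have size less than $m/2-b$. Choose $f\in y$ and $z\supset y$ with $|z|=m/2$, take a copy given by Claim \ref{anchor}, and delete $z$. The remaining $p-1$ sets form a copy of $P$ together with $y$. Fix such a family for one $y$ of each size, and let every set of that size request its image under a uniformly random permutation taking $y$ to the set. Treat sets of size greater than $m/2+b$ dually. Finally, make $2n_1$ requests for a uniformly permuted copy from Claim \ref{anchor} with $|z|=m/2$. This paragraph adds at most $q^{-9}2^m$ requests. Their demand depends only on the size of the set, so by \eqref{eq:levels} it is at most $q^{-6}$.

Thus every demand is at most $1/(8p)$. For any two requests and any two intersecting values of them, consider the event that both values are taken. The probabilities of the events involving a given request sum to at most $1/8$. By (F1), the requests can be granted with pairwise disjoint values.

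Let $\mathcal Q$ consist of the copies requested by the hubs, the last $2n_1$ copies, and, for each non-central $y\in T(m)$ not yet covered, the copy formed by $y$ and its request. The requests of the last two kinds consist of central sets, so $\mathcal Q$ is a packing. All requested sets have even size, so (2)--(4) hold.
\end{proof}

\subsection{Putting everything together}

\begin{proof}[Proof of Lemma \ref{exact}]
Call a central set, or its row, \emph{free} if it lies in no non-spare member of $\mathcal Q$. Start with the copies $\{a\}\times Q$, for $a\in A$ and non-spare $Q\in\mathcal Q$. Add the packing $\mathcal P$ in every free row and in the rows $\emptyset$ and $[m]$. We call the uncovered points of $T(n)$ \emph{holes}.

\medskip
\noindent\textbf{Step 1: the rows $\emptyset$ and $[m]$.} Fix a minimal $x_0\in P$, and isomorphisms $\psi_1,\dots,\psi_{n_1}$ from $P$ onto $n_1$ of the spare members. For each nonempty $a\in H$, choose $i\in a$ and take the copy of $P$ given by
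$$x_0\mapsto(a,\emptyset),\qquad x\mapsto(a,\psi_i(x))\ \text{ if }x>x_0,\qquad x\mapsto(a-\{i\},\psi_i(x))\ \text{ otherwise}.$$
These copies are pairwise disjoint. Cover the holes in the row $[m]$ dually, using the other spare members. Add all the new copies, and delete the old ones that meet them. At most $|H|$ copies are deleted in each row. Now all holes are in free rows, and the holes of the row $y$ form a family $H_y\times\{y\}$ with $|H_y|\le p|H|$.

\medskip
\noindent\textbf{Step 2: sending holes to hubs.} For each link consisting of free sets, \emph{attach} its rows to the two hubs assigned to it. Ignore hubs with no attached row. A row is attached to at most $q^2$ hubs, and a hub has at most $\Delta=q^{614}$ attached rows.

We send each hole $(a,y)$ to a hub to which $y$ is attached, and give it an \emph{entry} $a^*\in A$, such that
\begin{equation}\label{eq:entry}
\text{$y$ is below the hub and $a\subset a^*$,\quad or\quad $y$ is above the hub and $a^*\subset a$.}
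\end{equation}
Let $S\subset H_y$, and let $U$ and $D$ be the upset and the downset that it generates in $A$. As $|H_y|\le|A|/\Delta^2$, (F2) gives
$$|U|+|D|\ge2\sqrt{|A||S|}\ge2\Delta|S|.$$
Join each $a\in H_y$ to its supersets in one copy of $A$ and to its subsets in another. By Hall's theorem, every $a\in H_y$ can be given $2\Delta$ neighbours, with no neighbour given twice. Keep $\Delta$ of them that lie in the same copy of $A$, and call them the \emph{candidates} of the hole. Send the hole to that hub of the link $(y,y)$ for which its candidates satisfy \eqref{eq:entry}.

At a fixed hub, an element of $A$ is a candidate of at most one hole per row, so of at most $\Delta$ holes. By Hall's theorem again, the holes sent to this hub can be given distinct entries.

\medskip
\noindent\textbf{Step 3: divisibility.} All central sets of odd size are free, so the links connect the free sets. Hence the graph in which two hubs are adjacent if they have a common attached row is connected. Its degrees are at most $q^{616}$. Take a rooted spanning tree, and choose a common row $y_e$ for each edge $e$ of it.

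Greedily choose $Q_e\in\mathcal P$ such that $Q_e\times\{y_e\}$ is still in the packing, and edges that share a hub or have the same row get different members. This is possible because $|\mathcal P|>|H|+q^{617}$. Delete the copies $Q_e\times\{y_e\}$. Each of the $p$ new holes $(a,y_e)$ may be sent to either end of $e$, with entry $a$. Working from the leaves to the root, divide these holes so that the number of holes at every hub other than the root is divisible by $p$. At the root, abandon fewer than $p$ holes to achieve the same.

At each hub, every $a\in A$ is now the entry of at most two holes, and there are at most $|A|/\Delta+pq^{616}<|A|/3$ holes. It remains to cover them.

\medskip
\noindent\textbf{Step 4: moving the holes.} Fix a hub. Choose members of $\mathcal P$ whose union $\Sigma$ has as many elements as the hub has holes. For $S\subset A$, the number of entries in $S$, counted with multiplicity, exceeds $|\Sigma\cap S|$ by at most $2\min\{|S|,|A-S|\}$. By (F3) and the max-flow min-cut theorem, the entries can be joined bijectively to the elements of $\Sigma$ by paths in the hypercube on $A$, using each edge at most twice. Each $a\in A$ lies on at most $2n_1+2$ of these paths.

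Consider the sets $z$ and $w$ that Claim \ref{hubs}(3) provides for this hub, and reserve one of the former, $z_0$. For each path and each vertex $a$ on it, allot two points of the form $(a,z)$ and $(a,w)$, with $z\ne z_0$, so that no point is allotted twice. By the property of special elements,
\begin{itemize}
\item $(a,z)$ can be replaced in its copy by any $(a',y)$ with $a'\subset a$ and $y$ below the hub;
\item $(a,w)$ can be replaced in its copy by any $(a',y)$ with $a\subset a'$ and $y$ above the hub.
\end{itemize}
Recall that all sets $w$ are below the hub and all sets $z$ are above it.

Let $a_0,\dots,a_l$ be the path of a hole. By \eqref{eq:entry}, the hole can replace one of the two points allotted at $a_0$. Each of the two points allotted at $a_i$ can replace the other. As $a_i$ and $a_{i+1}$ are comparable, one of them can replace a point allotted at $a_{i+1}$. Finally, the allotted point $(a_l,w)$ can replace $(a_l,z_0)$. So there is a sequence of distinct points from the hole to $(a_l,z_0)$, each of which can replace the next.

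The sequences of different holes are disjoint, and each copy of $P$ contains at most one of their points. Carry out all the replacements at once. This covers the holes and vacates exactly $\Sigma\times\{z_0\}$, which we cover with the chosen members of $\mathcal P$. Different hubs use different copies, so we can do this for all hubs. Only the holes abandoned at the root remain.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:quad} and \ref{thm:main}]
Let $F(s)=s+\min\{s,h^2\}\log^2(2+\log p/\log s)$. We show that $n_0(P)=O(F(s))$ whenever $P$ is $s$-concentrated.

Suppose first that $s\ge s_0$ and $n\ge18C_1C_2F(s)$. Since $v\le9F(s)$, we have $n\ge C_2d$. So Lemma \ref{exact} applies if $n\le s^2$. If $n>s^2$, apply it with $s'=\lceil\sqrt n\rceil$ in place of $s$. This is allowed, as $F(s')\le2s'\log^2(s'+2)$ and $s'\ge s_0$ give $n\ge18C_1C_2F(s')$. If $s<s_0$, then $P$ is also $s_0$-concentrated, so $n_0(P)$ is bounded by an absolute constant.

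Taking $s=\sigma(P)$ gives the upper bound in Theorem \ref{thm:main}. The downsets $\{x':x'\le x\}$ form a copy of $P$ within $p$ levels of $2^{[p]}$, so we may also take $s=2p^2$. Then $F(s)=O(p^2)$, which proves Theorem \ref{thm:quad}.

For the lower bound, take an almost partition of $T(n)$ with $n=n_0(P)$. It covers at least $p$ sets of $2^{[n]}$ and misses at most $p+1$, so it covers at least $2^n/3$. For a uniformly random $y\subset[n]$ and an independent standard Gaussian $G$,
$$\EV e^{(|y|-n/2)^2/n}=\EV e^{\sqrt{2/n}\,G(|y|-n/2)}\le\EV e^{G^2/4}=\sqrt2 .$$
Hence the average of $e^{(|y|-n/2)^2/n}$ over some member of the packing is at most $3\sqrt2<8$. By concavity of the cube root, this member satisfies \eqref{eq:conc} with $s=3n$ and $r_0=n/2$. Thus $\sigma(P)\le3n_0(P)$.
\end{proof}

\section{Concluding remarks}\label{sect:remarks}

Suppose that $P$ has a least and a greatest element. Then, in Step 4 above, $\emptyset$ can replace any point $(a,z)$, and $[n]$ can replace any point $(a,w)$. So we may treat these two sets as holes of the root hub, with otherwise unused entries. It follows that if $|P|$ is a power of $2$, then the bounds of Theorem \ref{thm:main} also hold for the least $n$ such that $2^{[n]}$ can be partitioned into copies of $P$.

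Theorem \ref{thm:main} does not determine the order of $n_0(P)$ for every poset. A gap of at most $O(\log^2\sigma)$ remains when $|P|$ is superpolynomial in $\sigma$ and the height is much larger than $\sqrt\sigma/\log\sigma$. The loss comes from Claim \ref{small}: our bound on the failure probability of a box of bounded size is only polynomially small in $s$, while one unmatched box makes us discard a whole skeleton. We expect that such skeletons can be repaired locally, but we have not proved this.

\begin{conjecture}
There is an absolute constant $C$ such that $n_0(P)\le C\sigma(P)$ for every poset $P$.
\end{conjecture}

\end{document}
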